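\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\title{Exact uncertainty relations\\ - the sharp form for mixed states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}
\maketitle

\begin{abstract}
Hall's exact uncertainty relation $\delta X\Delta P_{nc}=\hbar/2$ holds for wavefunctions, but weakens to an inequality for density operators. Its optimal entropic correction is shown to be $\delta X\Delta P_{nc}\geq\hbar[1/2+N(S-D)]$. Here $S$ is the von Neumann entropy, $D$ is the isoperimetric deficit of the position distribution, and $N(y)$ is the occupation number of a thermal oscillator with entropy $y$. Every pure state and every Gaussian state gives equality, all cases of equality are found, and the bound cannot be raised at any value of $S$ and $D$. The relation is extended to higher dimensions and to quantum memories. It also yields a lower bound on free energies which is exact for harmonic oscillators at every temperature.
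\end{abstract}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\Alph{subsection}}

\section{INTRODUCTION}

The Heisenberg inequality $\Delta X\Delta P\geq\hbar/2$ is saturated only by certain Gaussian wavefunctions. It loses accuracy when a state is not Gaussian, and also when a state is not pure. Each of these defects has a known remedy.

The first was removed by Hall \cite{hall0,hall}. Let $\delta X:=(\int dx\,p'^2/p)^{-1/2}$ be the Fisher length of the position density $p$, and let $\Delta P_{nc}$ be the rms error of the best estimate of momentum from position. Then
\begin{equation}\label{hall}
\delta X\,\Delta P_{nc}\geq\hbar/2 ,
\end{equation}
with equality for {\it every} wavefunction. This refines the Hoffmann-Ostenhof bound on kinetic energy \cite{ho}. It takes no account of mixing, however, and for a hot oscillator the two sides differ by an arbitrarily large factor.

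The second defect is addressed by bounds involving the entropy $S=-\tr[\rho\ln\rho]$. Define $g(N):=(N+1)\ln(N+1)-N\ln N$, let $N(y)$ be the inverse function, and put $N(y):=0$ for $y<0$. The entropy-bounded uncertainty relation \cite{bast,hsh} is
\begin{equation}\label{ebound}
\Delta X\,\Delta P\geq\hbar\left[1/2+N(S)\right] .
\end{equation}
It is saturated by thermal oscillator states, but by no non-Gaussian state. There is also the logarithmic Sobolev inequality of Dolbeault, Felmer, Loss and Paturel \cite{dflp}, which follows as well from the entropic relation of Frank and Lieb \cite{fl}. After optimisation over scale it may be written as
\begin{equation}\label{lsi}
\delta X\,\Delta P\geq\hbar\, e^{S-D-1},\qquad D:=H(X)-\ln\left(\sqrt{2\pi e}\,\delta X\right),
\end{equation}
where $H(X)=-\int dx\,p\ln p$. The quantity $D$ is the deficit in Stam's isoperimetric inequality \cite{stam}. It is nonnegative, depends only on $p$, and vanishes when $p$ is Gaussian. Eq.~(\ref{lsi}) becomes exact for oscillators in the classical limit, but is weaker than Eq.~(\ref{hall}) near pure states.

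The aim here is to show that these three results are consequences of one sharp relation,
\begin{equation}\label{main}
\delta X\,\Delta P_{nc}\geq\hbar\left[1/2+N(S-D)\right] .
\end{equation}
This remains an equality for all pure states, and is in addition an equality for all Gaussian mixed states. Its righthand side strictly exceeds those of Eqs.~(\ref{hall}) and (\ref{lsi}) whenever $S>D$, and is the best possible for every $S$ and $D$. To my knowledge the relation has not been given before.

In Sec.~II the best estimate of momentum is embedded in a one-parameter family of complex estimates, whose errors are found exactly for any density operator. In Sec.~III these errors are shown to control the growth of entropy under momentum diffusion. Proving entropy inequalities by diffusion is an idea of Stam \cite{stam}, carried over to quantum systems in Refs.~\cite{ks,dt}. The step that is new here is a bound on the growth rate which involves the Fisher length and can be integrated in closed form.

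Eq.~(\ref{main}) is derived in Sec.~IV, together with its matrix version, its optimality, the cases of equality, and a bound on free energies. Correlations with a second quantum system are treated in Sec.~V, and Sec.~VI lists some questions left open.

\section{COMPLEX ESTIMATES OF MOMENTUM}

\subsection{Decomposition}

It costs nothing to work in $n$ dimensions from the start. All states are assumed to be {\it admissible}, meaning that $\langle P^2\rangle$ and $\int dx\,p|\ln p|$ are finite. This includes every state with finite position and momentum variances.

Write $\rho=\sum_a|\psi_a\rangle\langle\psi_a|$, and collect the wavefunctions into the $\ell^2$-valued function $\Psi(x)=(\psi_1(x),\psi_2(x),\dots)$, which has a square-integrable gradient. Round brackets denote the inner product of $\ell^2$, so that $p=(\Psi,\Psi)$. For unbounded operators $\langle A^\dagger B\rangle$ means $\int dx\,(A\Psi,B\Psi)$.

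Define real vector functions $v$ and $s$ by
\begin{equation}\label{w}
w:=(\Psi,P\Psi)/p=v-i\hbar s/2 .
\end{equation}
They are set to zero where $p=0$, and $\nabla\Psi$ vanishes almost everywhere on that set. Then $s=\nabla\ln p$, while $v(X)$ is the classical momentum component $P_{cl}$ of Ref.~\cite{hall}, so that $P_{nc}=P-v(X)$. The Schwarz inequality gives $w\in L^2(p)$, and one has $\langle s\rangle=\langle P_{nc}\rangle=0$.

The vectors $\chi_j:=(P_j-w_j)\Psi$ are orthogonal to $\Psi$ at each point. Introduce the matrices
\[
G_{jl}:=\int dx\,(\chi_j,\chi_l),\qquad F_{jl}:=\langle s_js_l\rangle .
\]
The first is Hermitian and nonnegative. The second is the Fisher information matrix, which is strictly positive because a probability density cannot be constant along any direction. Since $P_{nc}\Psi=\chi-i\hbar s\Psi/2$,
\begin{equation}\label{split}
\langle P_{nc}^jP_{nc}^l\rangle=G_{jl}+\hbar^2F_{jl}/4=:\Sigma_{jl}+i\hbar\Omega_{jl}/2 ,
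\end{equation}
with $\Sigma$ real symmetric and $\Omega$ real antisymmetric. Thus $\Sigma$ is the symmetrised covariance matrix of $P_{nc}$, and for regular $v$ the matrix $\Omega_{jl}=\langle\partial_jv_l-\partial_lv_j\rangle$ is the mean vorticity. For $n=1$ one has $\Sigma=(\Delta P_{nc})^2$, $F=(\delta X)^{-2}$ and $\Omega=0$.

For a pure state $\chi=0$, and Eq.~(\ref{split}) is Hall's exact relation. The positivity of $G$, including its vorticity part, is known in density functional theory \cite{sen}.

\subsection{Ordered errors}

Now allow an estimate $f\in L^2(p)$ of momentum to take complex values. The difference $B=P-f(X)$ is no longer Hermitian, so its mean square depends on operator ordering. For $-1\leq u\leq1$ define the error matrix
\begin{equation}\label{err}
{\cal E}_{jl}(u):=\frac{1+u}{2}\langle B_j^\dagger B_l\rangle+\frac{1-u}{2}\langle B_lB_j^\dagger\rangle .
\end{equation}
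{\it For every state this matrix is minimised by the estimate $f^u:=v-iu\hbar s/2$, and its minimum is}
\begin{equation}\label{Q}
Q(u):=\Sigma+iu\hbar\Omega/2-u^2\hbar^2F/4 .
\end{equation}
The case $u=0$ is Hall's best estimate. The case $u=1$ gives the complex weak value of momentum, and amounts to the identity from which Eq.~(\ref{hall}) is obtained in Ref.~\cite{hall}.

For the proof, note that $B\Psi=\chi+(w-f)\Psi$ and $B^\dagger\Psi=\chi+(w-\bar f)\Psi$. By orthogonality, ${\cal E}(u)$ is the sum of $\frac{1+u}{2}G+\frac{1-u}{2}G^T$ and the mean square deviation of $f$ from the two values $w$ and $\bar w$, taken with weights $(1\pm u)/2$. These two values have mean $f^u$ and covariance $(1-u^2)\hbar^2ss^T/4$. Hence
\[
{\cal E}_{jl}(u)=Q_{jl}(u)+\int dx\,p\,\overline{(f_j-f^u_j)}\,(f_l-f^u_l),
\]
where Eq.~(\ref{split}) has been used to write
\begin{equation}\label{Qpos}
Q(u)=\frac{1+u}{2}G+\frac{1-u}{2}G^T+(1-u^2)\hbar^2F/4 .
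\end{equation}
This proves the claim. It also shows that $Q(-u)=Q(u)^T$, that $Q(u)>0$ for $|u|<1$, and that $\ln\det Q(u)$ is integrable over $[-1,1]$.

\subsection{Gaussian states}

Suppose that $(X,P)$ has a finite covariance matrix $\Gamma$, and let $i\hbar J$ be the matrix of commutators. By Williamson's theorem
\begin{equation}\label{will}
\det(\Gamma+iu\hbar J/2)=\hbar^{2n}\prod_{j=1}^n(\nu_j^2-u^2/4),
\end{equation}
where $\hbar\nu_j\geq\hbar/2$ are the symplectic eigenvalues of $\Gamma$. The following facts are standard \cite{hsh}. A Gaussian state with covariance $\Gamma$ exists if and only if $\Gamma+i\hbar J/2\geq0$. Its entropy is $S_\Gamma=\sum_jg(\nu_j-1/2)$, and it is the only state with the same first and second moments to have so large an entropy.

The matrix $\Gamma+iu\hbar J/2$ consists of the second moments of the centred operators, ordered as in Eq.~(\ref{err}). Minimising ${\cal E}(u)$ over {\it affine} estimates therefore gives the Schur complement $Q_{\rm lin}(u)$ of its position block. The determinant in Eq.~(\ref{will}) equals $\det\Cov(X)\det Q_{\rm lin}(u)$. Using
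\begin{equation}\label{gint}
\frac14\int_{-1}^1du\,\ln(\nu^2-u^2/4)=\int_{\nu-1/2}^{\nu+1/2}dy\,\ln y=g(\nu-1/2)-1 ,
\end{equation}
one finds
\begin{equation}\label{SG}
S_\Gamma=\frac12\ln\det[2\pi e\Cov(X)]-n\ln(2\pi\hbar)+\frac14\int_{-1}^1du\,\ln\det[2\pi eQ_{\rm lin}(u)] .
\end{equation}
By Sec.~II.B, $Q(u)\leq Q_{\rm lin}(u)$. The two are equal if $p$ is Gaussian and $v$ is affine, and in particular for all Gaussian states.

\section{ENTROPY AND MOMENTUM DIFFUSION}

\subsection{Relative entropy}

Ordered errors are tied to entropy by a variational bound on the relative entropy $S(\sigma\|\tau)=\tr[\sigma(\ln\sigma-\ln\tau)]$. For a continuous family of bounded operators $A_u$,
\begin{align}\label{var}
S(\sigma\|\tau)\geq\int_{-1}^1du\,\frac{1+u}{4}\Big[&2\re\big(\langle A_u\rangle_\sigma-\langle A_u\rangle_\tau\big)\nonumber\\
&-\frac{1+u}{2}\langle A_u^\dagger A_u\rangle_\tau-\frac{1-u}{2}\langle A_uA_u^\dagger\rangle_\sigma\Big] .
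\end{align}
This is a variant of the formulas of Kosaki and of Lesniewski and Ruskai \cite{kos}, and may be checked as follows.

Let $\sigma=\sum a_i|i\rangle\langle i|$ and $\tau=\sum b_j|j\rangle\langle j|$, in complete eigenbases. Then $S(\sigma\|\tau)=\sum_{ij}|\langle i|j\rangle|^2[a_i\ln(a_i/b_j)-a_i+b_j]$. Taylor's formula for $a\ln a$ about $b$ converts this to
\[
S(\sigma\|\tau)=\int_{-1}^1du\,\frac{1+u}{4}\sum_{ij}\frac{|\langle i|\sigma-\tau|j\rangle|^2}{d_{ij}},\qquad d_{ij}:=\frac{1-u}{2}a_i+\frac{1+u}{2}b_j ,
\]
with $0/0$ read as zero. Now apply $|z|^2/d\geq2\re(\bar z\alpha)-d|\alpha|^2$ to each term, with $\alpha=\langle i|A_u|j\rangle$, and sum over $i$ and $j$.

Below, $\sigma$ and $\tau$ are admissible states with the same position density $p$. In this case $A_u$ may also contain terms linear in $P$, and terms $f(X)$ with $f\in L^2(p)$. Indeed, for fixed $u$ one may truncate these operators, and all four expectation values converge when the truncation is removed.

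\subsection{Rate of entropy increase}

The unitary $U_k=e^{ik\cdot X/\hbar}$ shifts momentum by $k$. Let $\rho_t$ be the average of $U_k\rho U_k^\dagger$ over a centred Gaussian distribution of $k$ with covariance $tI$. This diffusion leaves $p$ and $v$ unchanged, and adds $tI$ to $\Cov(P)$ and to $Q(u)$.

Frank and Lieb \cite{fl} have proved that $H(X)+H(P)\geq S+n\ln(2\pi\hbar)$, provided that $\int q\max\{\ln q,0\}$ is finite for both the position density and the momentum density $q$. For $t>0$ the momentum density of $\rho_t$ is bounded, so their result applies. Bounding $H(P)$ by its Gaussian value gives
\begin{equation}\label{late}
S(\rho_t)\leq H(X)-n\ln(2\pi\hbar)+\frac12\ln\det[2\pi e(\Cov(P)+tI)] .
\end{equation}
By concavity $S(\rho_t)$ is nondecreasing, and so it is finite for all $t\geq0$.

The central estimate is that, {\it for every $t>0$,}
\begin{equation}\label{rate}
\liminf_{h\downarrow0}\frac{S(\rho_{t+h})-S(\rho_t)}{h}\geq\frac14\int_{-1}^1du\,\tr W(u),\qquad W(u):=[Q(u)+tI]^{-1} .
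\end{equation}
To prove it, let $\mathbb{E}$ denote the average over a centred Gaussian $k$ with covariance $hI$. Put $\sigma_k=U_k\rho_tU_k^\dagger$ and $\tau=\rho_{t+h}=\mathbb{E}\,\sigma_k$. Each $\sigma_k$ has entropy $S(\rho_t)$, and therefore
\begin{equation}\label{chi}
S(\rho_{t+h})-S(\rho_t)=\mathbb{E}\,S(\sigma_k\|\tau) .
\end{equation}
Apply Eq.~(\ref{var}) with
\begin{equation}\label{A}
A_u=\sum_jc_jB_j,\qquad B=P-f^u(X),\qquad c=W(u)k .
\end{equation}
Since $U_k^\dagger BU_k=B+k$ and $\langle B\rangle_\rho=0$, one has
\begin{align*}
\langle A_u\rangle_{\sigma_k}-\langle A_u\rangle_\tau&=k^TWk,\\
\langle A_u^\dagger A_u\rangle_\tau&=\langle A_u^\dagger A_u\rangle_\rho+(t+h)|c|^2,\\
\langle A_uA_u^\dagger\rangle_{\sigma_k}&=\langle A_uA_u^\dagger\rangle_\rho+t|c|^2+(k^TWk)^2 .
\end{align*}
Here $k^TWk$ is real because $W$ is Hermitian. By Sec.~II.B the two expectation values in $\rho$ combine to $c^\dagger Qc$, and $c^\dagger(Q+tI)c=k^TWk$. The square bracket in Eq.~(\ref{var}) is thus
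\[
k^TWk-\frac{1+u}{2}\,h|Wk|^2-\frac{1-u}{2}\,(k^TWk)^2 .
\]
As $\|W\|\leq1/t$, its average is $h\tr W+O(h^2)$, uniformly in $u$. Finally, $\tr W(u)$ is even in $u$, so the weight $(1+u)/4$ may be replaced by $1/4$. This establishes Eq.~(\ref{rate}).

\section{SHARP UNCERTAINTY RELATIONS}

\subsection{Position and momentum}

The main result, in its general form, is that {\it every admissible state satisfies}
\begin{equation}\label{gen}
S\leq H(X)-n\ln(2\pi\hbar)+\frac14\int_{-1}^1du\,\ln\det\left[2\pi e\left(\Sigma+\frac{iu\hbar}{2}\Omega-\frac{u^2\hbar^2}{4}F\right)\right] .
\end{equation}
Three consequences will be drawn before the proof is given.

First, let $n=1$ and $\nu:=\delta X\Delta P_{nc}/\hbar$, so that $\nu\geq1/2$ by Eq.~(\ref{split}). Then $Q(u)=\hbar^2(\nu^2-u^2/4)/(\delta X)^2$, and Eq.~(\ref{gint}) reduces Eq.~(\ref{gen}) to
\begin{equation}\label{one}
S\leq D+g(\nu-1/2) .
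\end{equation}
Since $g$ is increasing, this is Eq.~(\ref{main}).

Second, Eq.~(\ref{SG}) shows that Eq.~(\ref{gen}) is an equality for every Gaussian state. For other states with finite variances the righthand side is at most $S_\Gamma$, because $Q\leq Q_{\rm lin}$ and $H(X)\leq\frac12\ln\det[2\pi e\Cov(X)]$. The result therefore sharpens the Gaussian maximum entropy principle, and in particular implies Eq.~(\ref{ebound}).

Third, Eq.~(\ref{gint}) gives $g(\nu-1/2)<1+\ln\nu$, so Eq.~(\ref{one}) is strictly stronger than Eq.~(\ref{lsi}). The earlier bounds (\ref{hall}) and (\ref{lsi}) are the limiting forms of Eq.~(\ref{main}) for small and for large $S-D$.

To prove Eq.~(\ref{gen}), consider its deficit for the diffused state,
\begin{equation}\label{R}
R(t):=H(X)-n\ln(2\pi\hbar)+\frac14\int_{-1}^1du\,\ln\det[2\pi e(Q(u)+tI)]-S(\rho_t) .
\end{equation}
The integral term is continuous for $t\geq0$, and for $t>0$ its derivative is the righthand side of Eq.~(\ref{rate}). The monotone function $S(\rho_t)$ is differentiable almost everywhere, and its increments are at least the integrals of its derivative. Hence $R(t)$ is nonincreasing on $[0,\infty)$. From Eq.~(\ref{late}),
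\[
R(t)\geq\frac14\int_{-1}^1du\,\ln\frac{\det[Q(u)+tI]}{\det[\Cov(P)+tI]} ,
\]
and this lower bound tends to zero as $t\to\infty$. Thus $R(t)\geq0$ for all $t$, and $t=0$ gives Eq.~(\ref{gen}).

\subsection{Higher dimensions}

Eq.~(\ref{gen}) can be put in the form of Eq.~(\ref{one}) for any $n$. Associate with $\rho$ the matrix
\begin{equation}\label{Gstar}
\Gamma_*:=\begin{pmatrix}F^{-1}&F^{-1}\Omega/2\\-\Omega F^{-1}/2&\Sigma-\Omega F^{-1}\Omega/4\end{pmatrix} .
\end{equation}
The Schur complement of the position block of $\Gamma_*+iu\hbar J/2$ is $Q(u)$. Since $Q(1)=G\geq0$, there is a Gaussian state $\rho_*$ with covariance $\Gamma_*$. By Sec.~II.C it has the same $F$, $\Sigma$ and $\Omega$ as $\rho$. Eq.~(\ref{gen}) therefore says that {\it Gaussian states minimise $H(X)-S$ among all states with given Fisher information, nonclassical momentum covariance and mean vorticity.}

Let $\hbar\nu_j$ now be the symplectic eigenvalues of $\Gamma_*$. If $\Omega=0$, their squares are the eigenvalues of $F^{-1}\Sigma$. Eqs.~(\ref{SG}) and (\ref{gen}) give
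\begin{equation}\label{matrix}
\sum_{j=1}^ng(\nu_j-1/2)\geq S-D,\qquad D:=H(X)-\frac12\ln\det(2\pi eF^{-1}) .
\end{equation}
For pure states Hall's matrix relation $F^{-1}\Sigma=(\hbar/2)^2I$ makes every $\nu_j$ equal to $1/2$, and one recovers the matrix form $D\geq0$ of Stam's inequality.

Setting $u=0$ in Eq.~(\ref{will}) gives $\det(F^{-1}\Sigma)=\hbar^{2n}\prod\nu_j^2$. Further, $g(\nu-1/2)$ is concave in $\ln\nu$, since its derivative $\int_0^1du\,(1-u^2/4\nu^2)^{-1}$ with respect to $\ln\nu$ is decreasing. The volumes $\delta V_X=(\det F)^{-1/2}$ and $\Delta V_{P_{nc}}=(\det\Sigma)^{1/2}$ of Ref.~\cite{hall} thus satisfy
\begin{equation}
\delta V_X\,\Delta V_{P_{nc}}\geq\hbar^n\left[\frac12+N\left(\frac{S-D}{n}\right)\right]^n .
\end{equation}

\subsection{Optimality}

Gaussian states test the above relations only at $D=0$. In fact, {\it for any $F>0$, $G\geq0$ and $d\geq0$, there is a sequence of admissible states along which $(F,G,D)$ tends to the prescribed values $(F,G,d)$ and Eq.~(\ref{matrix}) tends to an equality.}

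Begin with the Gaussian state $\rho_*$ having these matrices. Multiply its $\Psi$ by $\eta(x/r)$ and renormalise, where $0\leq\eta\leq1$ is smooth, compactly supported and equal to 1 near the origin. This multiplies $\chi$ and $\sqrt p$ by the same factor. As $r\to\infty$, dominated convergence shows that $G$, $F$ and $H(X)$ tend to their values for $\rho_*$. So does $S$, by lower semicontinuity of entropy in one direction and Eq.~(\ref{matrix}) in the other.

Next choose finitely many probabilities $q_i$ with $-\sum q_i\ln q_i=d$. With these weights, mix translates of the truncated state which have disjoint supports. This leaves $F$ and $G$ unchanged and adds $d$ to each of $H(X)$, $D$ and $S$, as required.

For $n=1$ it follows that Eq.~(\ref{main}) is approached for any prescribed $\delta X$ and any $S\geq D\geq0$. To reach $0\leq S<D$, take $G=0$, so that the translates are wavefunctions $\phi_i$. Convex combinations of their mixture with the pure state $\sum\sqrt{q_i}\,\phi_i$ all have the same $p$ and have $G=0$, while their entropies fill the interval $[0,d]$. Hence {\it no valid continuous lower bound on $\delta X\Delta P_{nc}$ in terms of $\delta X$, $H(X)$ and $S$ exceeds Eq.~(\ref{main}) anywhere.}

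\subsection{Cases of equality}

{\it Eq.~(\ref{gen}) is an equality if and only if $\zeta(X)\rho\,\zeta(X)^\dagger$ is Gaussian for some phase factor $\zeta$, with $|\zeta|=1$ and $\nabla\zeta\in L^2(p)$.} Consequently Eq.~(\ref{main}) is saturated precisely by these states and by the states with $G=0$. The latter include all wavefunctions.

Such a phase factor alters none of $p$, $G$ and $S$, so the condition is sufficient. Suppose conversely that $R(0)=0$. Then $R(t)$ vanishes identically, and Eq.~(\ref{rate}) is an equality for every $t>0$. The choice (\ref{A}) must then be stationary under perturbations.

Fix $t>0$, and let $\Psi$ and all expectation values refer to $\rho_t$. Add $z(u)k_lC$ to $A_u$, where $z$ is a continuous complex function and $C=b(X)e^{ia\cdot P/\hbar}$ with $b$ bounded. Since $U_k^\dagger CU_k=e^{ia\cdot k/\hbar}C$, the calculation of Sec.~III.B changes the righthand side of Eq.~(\ref{rate}) by
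\[
\int_{-1}^1du\,\frac{1+u}{2}\re\left\{z(u)\left[\frac{ia_l}{\hbar}\langle C\rangle-\sum_jW_{lj}e_j\right]\right\}+O(\max|z|^2),
\]
where $e_j:=\frac{1+u}{2}\langle B_j^\dagger C\rangle+\frac{1-u}{2}\langle CB_j^\dagger\rangle$. This change cannot be positive for any $z$, so the square bracket vanishes for all $u$. Put $K(x,y):=(\Psi(x),\Psi(y))$. As $a$ and $b$ are arbitrary, it follows that
\begin{equation}\label{EL}
\frac{i}{\hbar}[Q(u)+tI](y-x)K(x,y)=\frac{1+u}{2}\big(B\Psi(x),\Psi(y)\big)+\frac{1-u}{2}\big(\Psi(x),B^\dagger\Psi(y)\big)
\end{equation}
for almost all $(x,y)$. Both sides are quadratic polynomials in $u$.

The coefficient of $u^2$ gives $[\mu(y)-\mu(x)]K(x,y)=0$, with $\mu(x):=s(x)+Fx$. Thus $\rho_t$ commutes with every bounded function of $\mu(X)$. The eigenspaces of $\rho_t$ with nonzero eigenvalue are finite dimensional, and so contain joint eigenvectors of $\mu(X)$. Some level set $Z=\{\mu=\mu_0\}$ therefore has positive probability. The restriction of $\rho_t$ to $Z$ is bounded above by $\rho_t$, so it has finite kinetic energy, and its density $p_Z=1_Zp$ is weakly differentiable. Weak gradients agree almost everywhere on the set where two functions agree, and hence
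\[
\nabla p_Z=1_Z\nabla p=(\mu_0-Fx)\,p_Z .
\]
So $p_Z$ is a nonzero Gaussian function. It follows that $Z$ is almost all of space and that $p$ is Gaussian.

Now put $u=1$ in Eq.~(\ref{EL}), and fix a typical $y$ for which $K(\cdot,y)$ is not identically zero. The function
\[
\zeta(x):=K(x,y)\,p(x)^{-1/2}\exp\left[(x-y)^T(\re G+tI)(x-y)/2\hbar^2\right]
\]
then satisfies $i\hbar\nabla\zeta=[v-\Omega(y-x)/2]\,\zeta$. The coefficient is real, so $|\zeta|$ is a constant, which may be scaled to 1. Multiplication by $\zeta$ replaces $v$ by the affine function $\Omega(y-x)/2$.

Since $\rho$ and $\rho_t$ share the same $p$ and $v$, the state $\zeta\rho\zeta^\dagger$ has Gaussian $p$ and affine $v$. It saturates Eq.~(\ref{gen}), so by Eq.~(\ref{SG}) its entropy is the maximum $S_\Gamma$ allowed by its covariance matrix. It is therefore Gaussian.

\subsection{Free energy bounds}

In Ref.~\cite{hall} the exact relation was used to bound groundstate energies. Eq.~(\ref{gen}) extends this to a temperature $T>0$, measured in energy units. Let $\lambda=\hbar(2\pi/mT)^{1/2}$, and let $F_j$ be the eigenvalues of $F$. {\it For any potential $V$ and any admissible state with finite $\langle V\rangle$,}
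\begin{equation}\label{free}
\left\langle\frac{P^2}{2m}+V\right\rangle-TS\geq\int dx\,p\,[V+T\ln(\lambda^np)]+T\sum_j\varphi\left(\frac{\hbar^2F_j}{4mT}\right),
\end{equation}
{\it where $\varphi$ is defined for $\theta>0$ by}
\begin{equation}\label{phi}
\varphi(\theta\tanh\theta):=\frac12\left[1-\theta\coth\theta+\ln\frac{\sinh2\theta}{2\theta}\right] .
\end{equation}
Whenever the Gibbs state is of this kind, minimising the righthand side over $p$ gives a lower bound on the quantum free energy. This complements the upper bound of Feynman and Kleinert \cite{fk}. Omitting $\varphi$ leaves the classical lower bound of Golden, Thompson and Symanzik \cite{gts}.

To obtain Eq.~(\ref{free}), choose axes which diagonalise $F$. Put $y_j=\Sigma_{jj}/mT$ and $z_j=\hbar^2F_j/4mT$, so that $y_j\geq z_j$. Hadamard's inequality gives $\det Q(u)\leq\prod_jmT(y_j-u^2z_j)$, while $\langle P^2\rangle=\tr\Sigma+\langle v^2\rangle\geq mT\sum y_j$. Eq.~(\ref{gen}) then yields Eq.~(\ref{free}) with
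\begin{equation}\label{phimin}
\varphi(z)=\min_{y\geq z}\frac12\left[y-1-\int_0^1du\,\ln(y-u^2z)\right] .
\end{equation}
The bracket is convex in $y$, and is stationary when $\int_0^1du\,(y-u^2z)^{-1}=1$. For $z=\theta\tanh\theta$ this occurs at $y=\theta\coth\theta$. At that point integration by parts evaluates the integral in Eq.~(\ref{phimin}) as $\ln(y-z)+2y-2$, with $y-z=2\theta/\sinh2\theta$. This gives Eq.~(\ref{phi}).

A thermal oscillator of frequency $\omega$ has $v=0$ and exactly these values of $y$ and $z$, with $\theta=\hbar\omega/2T$. The bound is therefore {\it exact for every confining quadratic potential at every temperature}. Also, $\varphi(z)/z\to1/2$ as $z\to\infty$, so the limit $T\to0$ returns Hall's energy bound $\langle V\rangle+\hbar^2\tr F/8m$.

Finally, using $\ln\xi\leq\xi-1$ in Eq.~(\ref{phimin}) gives $\varphi(z)\geq z/6$, and hence
\begin{equation}\label{wk}
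\left\langle\frac{P^2}{2m}+V\right\rangle-TS\geq\int dx\left[pV+Tp\ln(\lambda^np)+\frac{\hbar^2}{24m}\frac{|\nabla p|^2}{p}\right] .
\end{equation}
The last term is the leading Wigner-Kirkwood correction \cite{wk}, expressed in terms of the density. That semiclassical approximation is thus a rigorous lower bound at all temperatures. The constant $1/24$ cannot be increased, since oscillators saturate Eq.~(\ref{free}) and $\varphi(z)=z/6+O(z^2)$.

\section{ENTANGLEMENT AND QUANTUM MEMORY}

Suppose now that a one-dimensional particle $A$, with finite position and momentum variances, is correlated with a system $M$ of finite entropy. Let $\rho_M(x):=\langle x|\rho_{AM}|x\rangle$. The conditional entropies are $S(A|M)=S(\rho_{AM})-S(\rho_M)$ and
\[
H(X|M)=-\int dx\,\tr[\rho_M(x)\ln\rho_M(x)]-S(\rho_M) .
\]
A conditional Fisher length is given by the variational form of the quantum Fisher information,
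\[
\delta(X|M)^{-2}:=\sup_LF_L,\qquad F_L:=\int dx\,\tr\left[2\rho_M'(x)L(x)-\rho_M(x)L(x)^2\right],
\]
where the $L(x)$ are uniformly bounded Hermitian operators on $M$. It reduces to $\delta X$ when $M$ is trivial. With $D(X|M):=H(X|M)-\ln[\sqrt{2\pi e}\,\delta(X|M)]$, and with $\Delta P_{nc}$ evaluated for the particle alone, one has
\begin{equation}\label{mem}
\delta(X|M)\,\Delta P_{nc}\geq\hbar\left[1/2+N\big(S(A|M)-D(X|M)\big)\right] ,
\end{equation}
and {\it both sides equal $\hbar/2$ whenever the joint state is pure}.

The equality for pure joint states is an instance of the known purification formula for quantum Fisher information \cite{pur}, and is closely related to the trade-off of Faist et al.\ \cite{faist}. What Eq.~(\ref{mem}) adds is the entropic term, which applies when $M$ holds only part of a purification.

For the proof, let $\Psi(x)$ take values in ${\cal H}_M\otimes\ell^2$. One may assume $\langle L\rangle=0$, since subtracting the mean increases $F_L$ by $\langle L\rangle^2$. Take $B=P_{nc}+iu\hbar L(X)/2$. From $2\re(P_{nc}\Psi,iL\Psi)=-\hbar\tr[\rho_M'L]$, the ordered error (\ref{err}) is
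\[
{\cal E}(u)=(\Delta P_{nc})^2-u^2\hbar^2F_L/4 .
\]
Positivity at $u=1$ shows that the lefthand side of Eq.~(\ref{mem}) is at least $\hbar/2$.

The derivation of Eq.~(\ref{rate}) used only $U_k^\dagger BU_k=B+k$, $\langle B\rangle=0$, and the value of the ordered error. It therefore holds for the joint state, with ${\cal E}(u)$ in place of $Q(u)$. The diffusion changes neither $S(\rho_M)$ nor $H(X|M)$. Under the present assumptions $H(X|M)+H(P|M)\geq S(A|M)+\ln(2\pi\hbar)$, by Theorem 1 of Ref.~\cite{dt} applied to the two quadratures. Together with $H(P|M)\leq H(P)$, this gives the conditional form of Eq.~(\ref{late}). The argument following Eq.~(\ref{R}) now yields
\[
S(A|M)\leq H(X|M)-\ln(2\pi\hbar)+\frac14\int_{-1}^1du\,\ln[2\pi e\,{\cal E}(u)] .
\]
Optimising over $L$ and using Eq.~(\ref{gint}) proves Eq.~(\ref{mem}).

If the joint state is pure, then $\Psi(x)\in{\cal H}_M$. The vector $\xi:=(2i/\hbar)P_{nc}\Psi$ has the real overlap $(\Psi,\xi)=sp$, so the Hermitian operator
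\[
L=\big[\,|\xi)(\Psi|+|\Psi)(\xi|-s\,|\Psi)(\Psi|\,\big]/p
\]
satisfies $L\Psi=\xi$. Setting $L(x)$ to zero where its norm exceeds a cutoff, and raising the cutoff, sends ${\cal E}(1)$ to zero. Hence $\delta(X|M)\Delta P_{nc}=\hbar/2$, as claimed.

\section{CONCLUSIONS}

The entropy of a state can be stored in the shape of its position distribution, up to the amount $D$, without disturbing the exact uncertainty relation. Any entropy beyond this must be paid for by nonclassical momentum fluctuations, and the least possible price is the one paid by a thermal oscillator. Eq.~(\ref{main}) expresses this precisely. It contains Hall's inequality, Stam's inequality, the entropy-bounded Heisenberg relation and the logarithmic Sobolev inequality for density operators.

The proof relies on arbitrarily small momentum kicks. It therefore does not cover the exact relations of Ref.~\cite{hall} for angular momentum and photon number, whose sharp mixed-state forms are not determined here. The corresponding problem with purity in place of entropy is also left open.

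\end{document}
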